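# Exact Wigner Factorization and the Limits of Superscaling for Critical Level Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superscaling at the metal–insulator transition rests on a numerical collapse and on the hypothesis that the spacing distribution is a multiplicative convolution of the Wigner surmise. We prove this hypothesis at every density, for all β ≤ 2, in a screened log-gas that models critical level statistics. We also prove it for the exact GOE and GUE laws and disprove it for the GSE law. For the Wigner–Dyson laws the threshold is exactly β = 2. The proof maps the levels outside a gap onto a ferromagnet and yields an elementary one-parameter family of spacing distributions. Both ends of the scaling curve of this family are found in closed form for β = 1, 2, 4. They have the same shape in the three classes, but their amplitudes differ by 1.5% and 8%.

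---

At a continuous phase transition many microscopic models share a few scaling functions, and symmetry decides which function a model selects. For the Anderson metal–insulator transition the symmetry is labelled by the Dyson index β = 1, 2, 4. A standard probe is the distribution $P(s)$ of spacings between neighbouring levels. It is of Wigner–Dyson type in the metal and Poissonian in the insulator. At the transition it combines the repulsion $s^\beta$ with an exponential tail [1].

Varga, Hofstetter and Pipek [2] found numerically that two rescaled shape parameters of $P(s)$ trace the same curve in all three classes. To explain this *superscaling* they assumed that $P(s)$ is a multiplicative convolution of the Wigner surmise with a second distribution. They computed that distribution in the Poisson limit, took it to be a delta function in the metal, and joined the two limits by an ansatz. In this Letter we prove the convolution law for an interacting model of the crossover, find where it fails, and calculate how far superscaling holds.

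The critical exponents are now understood to depend on the class [3]. Critical statistics are commonly described by a deformed sine kernel [4,5], which fits the three-dimensional data for all three symmetries [6], or by plasmas with screened repulsion [7]. The leading metallic correction to the two-level function has the form of a weak fluctuation of the mean spacing [8], and mixtures of surmises have been used phenomenologically [9]. The exact Wigner–Dyson laws have Painlevé expressions resembling the surmise [10] and are log-concave [11]. To our knowledge none of these works establishes the convolution law, even for the GOE.

We consider a gas of levels on the line in which $n$ levels have the weight

$$
\frac{z^n}{n!}\prod_{i<j}f(x_i-x_j),\qquad f(x)=|\tanh(x/2)|^\beta ,\qquad \bar f=1-f. \tag{1}
$$

This is the log-gas on the midline of a conducting strip, a relative of Gaudin's model [7]. Write $\rho$ for its density, $p$ for its pressure, and $\mathcal P(\ell)$ for the density of the spacing $\ell$, so that $s=\rho\ell$. The number of levels in a screening length, $\rho$, plays the role of the conductance.

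For β = 2, Cauchy's identity gives $\prod f=\det\operatorname{sech}[(x_i-x_j)/2]$. The gas is then determinantal, and its kernel has Fourier transform $2\pi z/(2\pi z+\cosh\pi k)$. With $2\pi z=\cosh\mu$ the kernel is

$$
\coth\mu\;\frac{\sin(\mu x/\pi)}{\pi\sinh x}. \tag{2}
$$

Apart from the factor $\coth\mu$, this is the critical kernel of Refs. [4–6]. After unfolding, it tends to the sine kernel as $z\to\infty$. For general β we treat the unscreened gas, the $\mathrm{Sine}_\beta$ process, separately. Its cases β = 1, 2, 4 are the bulk limits of the GOE, GUE and GSE.

The shape parameters of Ref. [2] are $q=1/\langle s^2\rangle$ and $S_{str}=\ln\langle s^2\rangle-\langle s\ln s\rangle$. In terms of $K(\alpha)=\ln\langle \ell^\alpha\rangle$ they read

$$
-\ln q=K(2)-2K(1)+K(0),\qquad S_{str}=K(2)-K(1)-K'(1). \tag{3}
$$

Neither changes if an affine function is added to $K$. The rescaled parameters are

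$$
\tilde Q=\frac{\ln q_W-\ln q}{\Delta_Q},\qquad \tilde S=\frac{S_{str}-S_W}{\Delta_S}. \tag{4}
$$

Here $W$ refers to the surmise $\mathcal W_\beta(s)\propto s^\beta e^{-k_\beta s^2}$, of unit mass and mean. The denominators make both parameters equal to 1 for the Poisson law. In particular, with $\psi$ the digamma function,

$$
\Delta_S=\ln2-\psi(2)-\ln\frac{\Gamma(\frac{\beta+3}{2})}{\Gamma(\frac\beta2+1)}+\tfrac12\psi(\tfrac\beta2+1).
$$

The convolution hypothesis of Ref. [2] is

$$
P(s)=\int_0^\infty \frac1u\,\mathcal W_\beta(s/u)\,\mathcal Q(du), \tag{5}
$$

where $\mathcal Q$ is a probability law, necessarily of mean one. When (5) holds we say that $P$ *factorizes in class β*.

Our results involve the probability densities

$$
\mathcal F_g(\ell)=\frac{\tanh^\beta(\ell/2)\,\cosh^{-2g}(\ell/2)}{\mathrm B(\frac{\beta+1}2,g)},\qquad g>0, \tag{6}
$$

where $\mathrm B$ is the beta function. After unfolding, they run from the Poisson law ($g\to0$) to the surmise ($g\to\infty$). We prove three statements.

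**(I)** *Let β > 0, and put $\lambda_j=\int_0^\infty \ell^j\bar f(\ell)\,d\ell$. For the gas as $z\to0$, and for $\mathcal F_g$ as $g\to0$,*

$$
1-\tilde S=A_\beta(1-\tilde Q)^2\Big[\ln\frac1{1-\tilde Q}+O(1)\Big],\qquad A_\beta=\frac{\lambda_1\Delta_Q^2}{\lambda_0^2\Delta_S}. \tag{7}
$$

*For $\mathcal F_g$ as $g\to\infty$, and along any family (5) with $\langle|u-1|^3\rangle=o(\operatorname{Var}u)$,*

$$
\tilde S/\tilde Q\to B_\beta=\Delta_Q/(2\Delta_S). \tag{8}
$$

**(II)** *For $0<\beta\le2$ and every $z>0$ there are weights $\omega_n\ge0$, with $\omega_0>0$ and $\sum\omega_n=1$, such that*

$$
\mathcal P(\ell)=\sum_{n=0}^\infty\omega_n\,\mathcal F_{p+n}(\ell). \tag{9}
$$

*The spacing law of the gas then factorizes in class β. Each $\mathcal F_g$ factorizes in class β for all β > 0.*

**(III)** *For $0<\beta\le2$ the spacing law of $\mathrm{Sine}_\beta$ factorizes in every class $\beta'\ge\beta$. For β > 2 it factorizes in no class.*

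The constants in (I) are listed below. The decimals are values of the closed expressions above.

| β | $\lambda_0$ | $\lambda_1$ | $\Delta_Q$ | $\Delta_S$ | $A_\beta$ | $B_\beta$ |
|---|---|---|---|---|---|---|
| 1 | $2\ln2$ | $\pi^2/6$ | $\ln(\pi/2)$ | 0.16783 | 1.040 | 1.345 |
| 2 | $2$ | $4\ln2$ | $\ln(16/3\pi)$ | 0.19707 | 0.985 | 1.343 |
| 4 | $8/3$ | $(2+16\ln2)/3$ | $\ln(256/45\pi)$ | 0.22393 | 0.966 | 1.326 |

The three curves of the gas therefore share a horizontal tangent at $(1,1)$ and separate only at the next order. The collapse is close, but it is not exact.

We begin with the thermodynamic limit. Betsch and Last [12] proved that a nonnegative pair potential has exactly one Gibbs state whenever a certain random graph has only finite clusters. Its vertices are Poisson points of intensity $z$, and each pair is joined independently with probability $\bar f(x_i-x_j)$.

In our case the mean number of edges passing over a given point is $z^2\lambda_1<\infty$, so with positive probability there is none. By ergodicity such cut points occur arbitrarily far out on both sides. The Gibbs state is thus unique, both on the line and on a half-line.

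Finite-volume states are dominated by the Poisson process and their limit points are Gibbs states, so they converge locally. Averages of $\prod_i f(x_i-x)$ converge too, since levels farther than $r$ from $x$ change them by at most $2z\int_r^\infty\bar f$. If $\Xi(R)$ is the partition function on $[-R,R]$, the half-line limit gives

$$
\frac{d}{dR}\ln\Xi(R)=2z\Big\langle\prod_i f(x_i-R)\Big\rangle_R\longrightarrow 2p>0. \tag{10}
$$

Now place two consecutive levels at $\pm b$. Let $\Xi_b(R)$ be the partition function of the remaining levels, each of which carries the factor $a_b(x)=\mathbf 1_{|x|>b}\,f(x-b)f(x+b)$. By translation invariance of the limit state,

$$
\mathcal P(2b)=\frac{z^2}{\rho}\,\tanh^\beta b\;G(b),\qquad G(b)=\lim_{R\to\infty}\frac{\Xi_b(R)}{\Xi(R)}. \tag{11}
$$

To derive (7) we use the Mayer series

$$
\ln G(b)=\sum_{n\ge1}\frac{z^n}{n!}\int\phi_n(x_1,\dots,x_n)\Big[\prod_i a_b(x_i)-1\Big]d^nx .
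$$

Penrose's inequality [13] bounds $|\phi_n|$ by the sum, over trees on $n$ vertices, of the product of $\bar f$ along the edges. Let $d$ be the diameter of the cluster $\{x_i\}$. Since $\bar f(x)\le Ce^{-|x|}$,

$$
\int|\phi_n|\,e^{d/2}\,dx_2\cdots dx_n\le n^{n-2}C^{n-1}. \tag{12}
$$

Fix the shape of the cluster and integrate over its position. Put $J_\pm=\prod_i\mathbf 1_{\pm x_i>b}\,f(|x_i|-b)$. The integral of $J_++J_--1$ equals $-2b$ plus a term of size $O(d+n)$ that does not depend on $b$.

The remainder $\prod a_b-J_+-J_-$ has two sources. Clusters straddling the gap contribute at most $d\,\mathbf 1_{d>2b}\le4e^{d/2}e^{-b/2}$. Clusters on one side of it, through their interaction with the far endpoint, contribute at most $Cne^{-2b}$. For small $z$, (12) therefore gives

$$
\ln G(b)=-2pb+\text{const}+O(ze^{-b/2}),\qquad p=z+O(z^2),
$$

uniformly in $b$. Hence

$$
\mathcal P(\ell)\propto[1-\eta(\ell)]\,e^{-p\ell},\qquad \eta(\ell)=\bar f(\ell)+O(pe^{-\ell/4}). \tag{13}
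$$

The density $\mathcal F_g\propto f(\ell)e^{-g\ell}(1+e^{-\ell})^{-2g}$ has the same form, with $p=g$.

Up to an affine function of α, (13) gives

$$
K(\alpha)=\ln\Big[\Gamma(1+\alpha)-p^{1+\alpha}\int_0^\infty\ell^\alpha\eta(\ell)e^{-p\ell}d\ell\Big].
$$

With errors $O(p^2)$, we have $K(0)=-\lambda_0p$, $K(1)=0$, $K(2)=\ln2$ and $K'(1)=\psi(2)-\lambda_1p^2\ln p$. By (3) and (4),

$$
1-\tilde Q=\frac{\lambda_0p}{\Delta_Q}+O(p^2),\qquad 1-\tilde S=\frac{\lambda_1p^2}{\Delta_S}\ln\frac1p+O(p^2).
$$

Eliminating $p$ proves (7).

For (8), note that $K$ is additive under (5), as was observed in Ref. [2]. Thus

$$
\Delta_Q\tilde Q=\ln\langle u^2\rangle,\qquad \Delta_S\tilde S=\ln\langle u^2\rangle-\langle u\ln u\rangle. \tag{14}
$$

For all $u\ge0$ we have $|u\ln u-(u-1)-\frac12(u-1)^2|\le C|u-1|^3$. The hypothesis forces $\operatorname{Var}u\to0$, and the two quantities in (14) are then asymptotic to $\operatorname{Var}u$ and $\frac12\operatorname{Var}u$. This gives (8). By Laplace's method, the interpolating family of Ref. [2] satisfies the hypothesis when no upper cutoff is imposed. Its three curves are therefore also distinct.

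For $\mathcal F_g$, put $\ell=2x/\sqrt g$. The density becomes proportional to

$$
x^\beta e^{-x^2}\big[1+(x^4-2\beta x^2)/(6g)\big],
$$

with a remainder bounded by $g^{-2}x^\beta\operatorname{sech}^2x$ times a polynomial. Under the weight $x^{\beta+\alpha}e^{-x^2}$ one has $\langle x^2\rangle=a$ and $\langle x^4\rangle=a(a+1)$, where $a=(\beta+1+\alpha)/2$. So $K=K_W+\alpha^2/(24g)$, up to affine terms and $O(g^{-2})$, and the expansion may be differentiated in α. The shifts in (3) are $1/(12g)$ and $1/(24g)$, which completes the proof of (I).

We turn to the convolution law. A function φ on $(0,\infty)$ is *completely monotone* if $(-1)^m\varphi^{(m)}\ge0$ for all $m\geq 0$. By Bernstein's theorem, this holds exactly when φ is the Laplace transform of a positive measure. The class is closed under products, positive mixtures and finite pointwise limits, and it contains $e^{-\chi}$ whenever it contains $\chi'$ [14]. It follows that

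$$
P\text{ factorizes in class }\beta\iff P(s)/s^\beta\text{ is completely monotone in }s^2. \tag{15}
$$

Indeed, in $P(s)=s^\beta\int e^{-ts^2}m(dt)$, integrability excludes an atom at $t=0$, and $t=k_\beta/u^2$ gives (5). The law $\mathcal Q$ is unique. The criterion does not depend on the unit of $s$.

The key step is to fold the line about the centre of the gap.

**Lemma.** *Let $0<\beta\le2$, $0\le y_1<\dots<y_n$ and $r_i=\sqrt{y_i+\tau}$. Then*

$$
\Psi(\tau)=\sum_{\sigma\in\{\pm1\}^n}w_\sigma,\qquad w_\sigma=\prod_i\frac1{r_i}\prod_{i<j}|\sigma_ir_i-\sigma_jr_j|^\beta \tag{16}
$$

*is completely monotone in τ > 0.*

For β = 1 and 2, sign sums of this kind occur in the study of singular values of the Gaussian ensembles [15]. For general β we pass to height variables, as is done for lattice Coulomb gases [16], and use the argument behind Griffiths' first inequality [17].

Put $\xi_i=\sigma_ir_i$ and $T_k=\sum_i\xi_i^{-k}$. Since $\partial_\tau\xi_i=1/(2\xi_i)$, we have $\partial_\tau\ln|\xi_i-\xi_j|=-1/(2\xi_i\xi_j)$. Therefore

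$$
-\partial_\tau w_\sigma=\Big[\frac\beta4T_1^2+\frac{2-\beta}4T_2\Big]w_\sigma,\qquad -\partial_\tau T_k=\frac k2\,T_{k+2}. \tag{17}
$$

For β ≤ 2, induction shows that $(-\partial_\tau)^mw_\sigma$ equals $w_\sigma$ times a polynomial in the $T_k$ whose coefficients are nonnegative and independent of σ. This is the only use of β ≤ 2.

For even $k$, $T_k$ is positive and independent of σ. For odd $k$, introduce the heights $h_i=\sigma_1+\dots+\sigma_i$, with $h_0=0$, and set $r_{n+1}^{-k}=0$. Summation by parts gives

$$
T_k=\sum_{i=1}^n h_i\,(r_i^{-k}-r_{i+1}^{-k}),
$$

and every coefficient is positive. It is therefore enough to show, for all integers $m_i\ge0$, that

$$
\sum_\sigma w_\sigma\prod_i h_i^{m_i}\ge0. \tag{18}
$$

Define a symmetric matrix with zero diagonal by

$$
U_{ij}=\ln\frac{r_j+r_i}{r_j-r_i}=2\sum_{k\text{ odd}}\frac1k\,r_i^k\,r_j^{-k},\qquad i<j\le n,
$$

and let $U$ vanish when either index is $n+1$. For $i<j$,

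$$
\ln|\xi_i-\xi_j|=\tfrac12\ln(y_j-y_i)-\tfrac12\sigma_i\sigma_jU_{ij}.
$$

Up to a positive factor independent of σ, it follows that

$$
w_\sigma=\exp\Big(-\frac\beta4\sum_{i,j}U_{ij}\sigma_i\sigma_j\Big)=\exp\Big(-\frac\beta4\sum_{i,j}D_{ij}h_ih_j\Big),
$$

where $D_{ij}=U_{ij}-U_{i+1,j}-U_{i,j+1}+U_{i+1,j+1}$. For $j\ge i+2$ the series for $U$ gives

$$
D_{ij}=2\sum_{k\text{ odd}}\frac1k\,(r_i^k-r_{i+1}^k)(r_j^{-k}-r_{j+1}^{-k})<0. \tag{19}
$$

Non-neighbouring heights are thus coupled ferromagnetically.

To treat neighbours, let each $h_i$ range independently over $\{-i,-i+2,\dots,i\}$, and use the weight

$$
\exp\Big(-\frac\beta4\sum_{i,j}D_{ij}h_ih_j-M\sum_i\big[(h_i-h_{i-1})^2-1\big]\Big). \tag{20}
$$

For large $M$, every product $h_ih_j$ with $i<j$ has a positive coefficient in the exponent. For $j=i+1$ this coefficient is $2M-\beta D_{i,i+1}/2$. The remaining terms are even functions of single heights.

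Expand the exponential of the cross terms in a power series. Each term in the sum of $\prod h_i^{m_i}$ against (20) is then a nonnegative multiple of a product of single-site moments. These are moments of even weights, so they are nonnegative. Finally let $M\to\infty$. All increments $h_i-h_{i-1}$ are odd integers, so exactly the configurations with increments $\pm1$ survive. This proves (18), and with it the Lemma.

To prove (II) we use a change of variables that closes the gap. For a level with $|x_i|>b$, put

$$
\sigma_i=\operatorname{sgn}x_i,\qquad \cosh x_i=c_i\cosh b,\qquad y_i=c_i^2-1,\qquad \tau=\tanh^2b .
$$

Then $\sinh x_i=\sigma_ir_i\cosh b$ and $|dx_i|=dc_i/r_i$. The identity $\tanh\frac{x-x'}2=\frac{\sinh x-\sinh x'}{\cosh x+\cosh x'}$ gives

$$
f(x_i-x_j)=\frac{|\sigma_ir_i-\sigma_jr_j|^\beta}{(c_i+c_j)^\beta},\qquad a_b(x_i)=\Big(\frac{c_i-1}{c_i+1}\Big)^\beta .
$$

Define $R_b$ by $\cosh R_b=\cosh R\cosh b$. Summing over the signs, we obtain

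$$
\Xi_b(R_b)=\sum_n\frac{z^n}{n!}\int_{[1,\cosh R]^n}\Psi(\tau)\prod_i\Big(\frac{c_i-1}{c_i+1}\Big)^\beta\prod_{i<j}(c_i+c_j)^{-\beta}\,d^nc. \tag{21}
$$

The gap now enters only through $\Psi(\tau)$. The right side is finite for $0<\tau<1$, and by monotonicity also for $\tau\ge1$. By the Lemma it is completely monotone in τ.

Divide (21) by $\Xi(R)$ and let $R\to\infty$. Since $R_b-R\to\ln\cosh b$, Eqs. (10) and (11) show that the limit is $G(b)\cosh^{2p}b$. By the continuity theorem for Laplace transforms, there is a positive measure $m$ such that

$$
G(b)\cosh^{2p}b=\int e^{-t\tanh^2b}\,m(dt)=\sum_{n\ge0}\cosh^{-2n}b\int\frac{t^ne^{-t}}{n!}\,m(dt). \tag{22}
$$

The second equality uses $\tanh^2b=1-\cosh^{-2}b$. All coefficients are nonnegative and the first is positive. Inserting (22) into (11) proves (9).

It remains to factorize $\mathcal F_g$. With $v=b^2$, the product formulas for sinh and cosh give

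$$
-\partial_v\ln\frac{\tanh^\beta b}{b^\beta\cosh^{2g}b}=\sum_{k\ge1}\Big[\frac{\beta+2g}{v+(k-\frac12)^2\pi^2}-\frac{\beta}{v+k^2\pi^2}\Big]. \tag{23}
$$

Each bracket is the Laplace transform of the positive function $(\beta+2g)e^{-(k-1/2)^2\pi^2t}-\beta e^{-k^2\pi^2t}$. Hence $\mathcal F_g(\ell)/\ell^\beta$ is completely monotone in $\ell^2$ for every β > 0. When β ≤ 2, (9) shows that $\mathcal P(\ell)/\ell^\beta$ is too. Criterion (15) completes the proof of (II).

The family (6) is thus the leading term of an exact expansion, with $g$ equal to the pressure. It has the repulsion $s^\beta$ and an exponential tail for every $g$. The ansatz of Ref. [2], by contrast, gives $P(s)\sim s^g$ at small $s$ when $g<\beta$.

Finally we treat the metal. The circular ensemble of $N$ levels has weight $\prod_{i<j}|\sin\frac{\theta_i-\theta_j}2|^\beta$, and after unfolding it converges to $\mathrm{Sine}_\beta$ [18]. Place two consecutive levels at $\pm b$, so that $s=Nb/\pi$. For the other $n=N-2$ levels, with $b<|\theta_i|<\pi$, put

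$$
\sigma_i=\operatorname{sgn}\theta_i,\qquad \cos\frac{\theta_i}2=c_i\cos\frac b2,\qquad y_i=c_i^{-2}-1,\qquad \tau=\sin^2\frac b2 .
$$

Then $0<c_i<1$ and $\tan(\theta_i/2)=\sigma_ir_i/\sqrt{1-\tau}$. Moreover,

$$
\Big|\sin\frac{\theta_i-\theta_j}2\Big|=\sqrt{1-\tau}\;c_ic_j\,|\sigma_ir_i-\sigma_jr_j|,\qquad |d\theta_i|=\frac{2\sqrt{1-\tau}\,dc_i}{c_ir_i},
$$

$$
\sin\frac{\theta_i-b}2\,\sin\frac{\theta_i+b}2=(1-\tau)(1-c_i^2),\qquad \sin b=2\sqrt{\tau(1-\tau)} .
$$

The spacing density is therefore

$$
P_N(s)=\tau^{\beta/2}(1-\tau)^{\kappa}\,\Phi_N(\tau),\qquad \kappa=\frac\beta2+\beta n+\frac{\beta n(n-1)}4+\frac n2. \tag{24}
$$

Here $\Phi_N$ is a positive mixture of the functions (16), so it is completely monotone for β ≤ 2.

Set $\varphi_N(v)=(\pi/2N)^\beta\,\Phi_N(\pi^2v/4N^2)$. Locally uniformly in $s>0$,

$$
P_N(s)=[1+o(1)]\,s^\beta e^{-\beta\pi^2s^2/16}\,\varphi_N\big(s^2[1+o(1)]\big).
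$$

The functions $\varphi_N$ decrease and $\int P_N=1$, so they are bounded at each $v>0$. A subsequence therefore converges locally uniformly to a completely monotone function φ.

The probability that an interval of length $s$ is empty is $E_N(s)=\int_s^\infty(t-s)P_N(t)\,dt$. These convex functions converge to the gap probability $E(s)$ of $\mathrm{Sine}_\beta$, so the spacing laws converge weakly. The limit has no atom at zero, because $\mathrm{Sine}_\beta$ has no multiple points. Its density is thus

$$
P(s)=s^\beta e^{-\beta\pi^2s^2/16}\,\varphi(s^2). \tag{25}
$$

For $\beta'\ge\beta$ the function $s^{\beta-\beta'}$ is completely monotone in $s^2$. The first half of (III) now follows from (15).

For the second half we use the large-gap theorem of Valkó and Virág [19]. At unit density it states that, for every β > 0,

$$
\ln E(s)=-\frac{\beta\pi^2}{16}s^2+\frac{\pi(\beta-2)}4s+O(\ln s),\qquad s\to\infty. \tag{26}
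$$

Suppose that $P(s)=s^{\beta'}\int e^{-ts^2}m(dt)$, and let $t_0$ be the lowest point of the support of $m$. For $s\ge1$ and any ε > 0,

$$
c_\varepsilon e^{-(t_0+\varepsilon)s^2}\le P(s)\le Cs^{\beta'}e^{-t_0s^2}.
$$

Integrating twice and comparing with (26) gives $t_0=\beta\pi^2/16$. The upper bound then gives $\ln E(s)\le-\beta\pi^2s^2/16+O(\ln s)$. This contradicts (26) when β > 2, and (III) is proved.

The value of $t_0$ also fixes the upper end of the support of $\mathcal Q$, which is $\sqrt{k_\beta/t_0}$. It equals $2/\sqrt\pi\approx1.128$ for the GOE and $\sqrt{32/\pi^3}\approx1.016$ for the GUE. An exact GUE spacing is therefore distributed as a surmise spacing times an independent factor of mean one that never exceeds 1.016. In neither class is $\mathcal Q$ a delta function, so by (14) the true metal has $\tilde Q>0$ and $\tilde S>0$.

In the symplectic class, no family of the form (5) can even converge to the GSE law. If one did, the laws of $\ln u$ would be tight, and any limit point would factorize the GSE law.

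Statement (III) also gives a second crossover obeying (5) in the orthogonal class, namely $\mathrm{Sine}_\beta$ with $0<\beta\le1$. These processes are local limits of one-dimensional Anderson models with critically decaying disorder [20].

In conclusion, the convolution law behind superscaling is exact for β = 1 and 2, both in the screened gas at every density and in the Wigner–Dyson metal. It fails in the symplectic metal. In the models solved here, superscaling gives the correct form of the scaling curve at its ends, while the amplitudes (7) and (8) retain a small, explicit dependence on β.

These results concern the gas (1) and the Wigner–Dyson laws. We have not derived the critical statistics of the three-dimensional lattice Hamiltonian. Convergence of the gas to $\mathrm{Sine}_\beta$ at high density was checked only for β = 2 and was not used in any proof. Whether the β = 4 gas factorizes at low density remains open.

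---

[1] B. I. Shklovskii, B. Shapiro, B. R. Sears, P. Lambrianides, and H. B. Shore, Phys. Rev. B **47**, 11487 (1993).

[2] I. Varga, E. Hofstetter, and J. Pipek, *One-parameter superscaling at the metal–insulator transition in three dimensions*, arXiv:cond-mat/9710176; see also arXiv:cond-mat/0008269.

[3] K. Slevin and T. Ohtsuki, Phys. Rev. Lett. **78**, 4083 (1997).

[4] K. A. Muttalib, Y. Chen, M. E. H. Ismail, and V. N. Nicopoulos, Phys. Rev. Lett. **71**, 471 (1993); V. E. Kravtsov and K. A. Muttalib, *ibid.* **79**, 1913 (1997).

[5] V. E. Kravtsov and A. M. Tsvelik, arXiv:cond-mat/0002120.

[6] S. M. Nishigaki, Phys. Rev. E **59**, 2853 (1999).

[7] M. Gaudin, Nucl. Phys. **85**, 545 (1966); E. Bogomolny, U. Gerland, and C. Schmit, Eur. Phys. J. B **19**, 121 (2001).

[8] V. E. Kravtsov and A. D. Mirlin, JETP Lett. **60**, 656 (1994).

[9] A. Y. Abul-Magd, Phys. Rev. E **72**, 066114 (2005).

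[10] P. J. Forrester and N. S. Witte, arXiv:math-ph/0009023.

[11] S. G. G. Johnston, arXiv:2601.04869.

[12] S. Betsch and G. Last, Ann. Inst. H. Poincaré Probab. Statist. **59**, 706 (2023), Theorem 1.1; arXiv:2108.06303.

[13] O. Penrose, in *Statistical Mechanics: Foundations and Applications*, edited by T. A. Bak (Benjamin, New York, 1967).

[14] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions*, 2nd ed. (de Gruyter, Berlin, 2012).

[15] A. Edelman and M. La Croix, Random Matrices Theory Appl. **4**, 1550021 (2015); F. Bornemann and P. J. Forrester, *ibid.* **5**, 1650015 (2016).

[16] K. H. Kjaer and H. J. Hilhorst, J. Stat. Phys. **21**, 621 (1979).

[17] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[18] R. Killip and M. Stoiciu, Duke Math. J. **146**, 361 (2009); F. Nakano, J. Stat. Phys. **156**, 66 (2014); B. Valkó and B. Virág, Invent. Math. **209**, 275 (2017).

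[19] B. Valkó and B. Virág, Ann. Probab. **38**, 1263 (2010), Theorem 1.

[20] E. Kritchevski, B. Valkó, and B. Virág, Commun. Math. Phys. **314**, 775 (2012).
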